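\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{df}[theo]{Definition}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\E{\mathbb E}
\def\F{\mathcal F}\def\D{\mathcal D}\def\A{\mathcal A}\def\RR{\mathcal R}
\def\l{\lambda}\def\eps{\varepsilon}\def\G{\bar\Gamma}
\def\div{\operatorname{div}}\def\Leb{\mathrm{Leb}}\def\diam{\operatorname{diam}}

\title{Optimal fluctuation-dissipation estimates and the Einstein relation for reversible diffusions in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a reversible diffusion in a random environment on $\R^d$, $d\ge2$, driven by a constant force of strength $\l$. If the environment has finite range of dependence, we show that the steady state has a square integrable density for every $\l>0$. We prove the fluctuation-dissipation theorem on the whole space $H^{-1}$, with the optimal error: $\l^2$ for $d\ge3$ and $\l^2|\log\l|^{1/2}$ for $d=2$. We expand the velocity to second order and find that the optimal rate in the Einstein relation is $\l$ in every dimension $d\ge2$. In environments that are only ergodic, both relations can fail and the steady state need not exist.
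\end{abstract}

\section{Introduction}

A particle diffusing in a reversible random medium reacts in two ways to a constant force. It acquires a velocity, and the environment seen from the particle settles into a non-equilibrium state. Linear response theory predicts both effects, to first order in the force, from the unforced system. For media with finite range of dependence, this prediction was confirmed by Gantert, Mathieu and Piatnitski \cite{GMP} for the velocity, and by Mathieu and Piatnitski \cite{MP} for the steady state. Here we find the exact order of the error in both results, and we show that neither extends to all ergodic media.

\medskip
Let $d\ge2$. Let $\Omega$ be the space of symmetric matrix fields on $\R^d$, with translations $x.\omega$ and a probability measure $\Q$. We write $a(x.\omega)$ for the value of the field at $x$, $\E$ for the $\Q$-expectation and $\|\cdot\|$ for the norm of $L^2(\Omega)$. Functions on $\Omega$ are identified with stationary fields. The hypotheses are those of \cite{MP}.

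\smallskip\noindent{\bf Assumption 1.} $\Q$ is invariant and ergodic under translations.

\noindent{\bf Assumption 2.} $\Lambda^{-1}I\le a\le\Lambda I$ for some constant $\Lambda$.

\noindent{\bf Assumption 3.} The realizations of $a$ are smooth.

\noindent{\bf Assumption 4.} For some $R$, the restrictions of $a$ to any two sets at distance greater than $R$ are independent.

\smallskip
Fix a unit vector $e_1$. Let $X^\l$ be the diffusion started at $0$ with generator
$$\tfrac12\div(a\nabla)+\l ae_1\cdot\nabla,$$
and put $A^\l_f(t)=\int_0^tf(X^\l(s).\omega)\,ds$. ``Almost surely'' refers to both the environment and the trajectory.

\begin{df}
A probability measure $\nu_\l$ on $\Omega$ is a steady state if $A_f^\l(t)/t\to\nu_\l(f)$ almost surely for every bounded local function $f$.
\end{df}

Let $\D=\{g\in L^2(\Omega):\nabla g\in L^2(\Omega)\}$, and let $H^{-1}$ be the dual of $\D$ for the seminorm $(\frac12\E[a\nabla g\cdot\nabla g])^{1/2}$. Its elements are the functionals $f=\div F$ with $F\in L^2(\Omega)^d$, acting by $\langle f,g\rangle=-\E[F\cdot\nabla g]$. The process $A^\l_f$ is defined for $f\in H^{-1}$ by approximation, see \cite[Sections 2.2 and 3.2]{MP}.

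For $e\in\R^d$, the corrector gradient $\nabla\chi_e$ is the centered stationary gradient field such that $\div a(e+\nabla\chi_e)=0$. The effective covariance is given by $\Sigma e=\E[a(e+\nabla\chi_e)]$. We set
$$\chi=\chi_{e_1},\qquad q_e=a(e+\nabla\chi_e)-\Sigma e,\qquad \G(\div F)=2\E[F\cdot\nabla\chi].$$

Let $\tilde H^{-1}_\infty$ be the closure of $\{\div F: F\text{ bounded and local}\}$ for the norm $\inf\|F\|_\infty$. The main theorem of \cite{MP} states that, under Assumptions 1--4 and for $f\in\tilde H^{-1}_\infty$, the limit $\nu_\l(f)$ of $A^\l_f(t)/t$ exists and
\begin{equation}\label{old}
\nu_\l(f)=\l\G(f)+o(\l).
\end{equation}
The functional $\nu_\l$ is called the weak steady state. The velocity $\ell(\l)=\lim X^\l(t)/t$ exists by \cite{Shen}. The Einstein relation of \cite{GMP} is $\ell(\l)/\l\to\Sigma e_1$. The best rate known so far is due to Bou-Rabee and Xu \cite{BX}, who proved $|\ell(\l)/\l-\Sigma e_1|\le\l^\beta$ for small $\l$, with some $\beta\in(0,1/4)$. They conjectured that the sharp rate is $\l$ for $d\ge3$ and $\l|\log\l|^{1/2}$ for $d=2$.

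\medskip
In the next four theorems, Assumptions 1--4 are in force. Constants may depend on $\Q$, but not on $\l\in(0,1]$ or on $f$. Put
$$\kappa_\l=\big(1+|\log\l|\big)^{1/2}\ \text{ if }d=2,\qquad\kappa_\l=1\ \text{ if }d\ge3.$$

\begin{theo}[Steady states]\label{tA}
For every $\l>0$ there is a unique $\rho_\l\in\D$ such that
\begin{equation}\label{rho}
\div a(\nabla\rho_\l-2\l\rho_\l e_1)=0,\qquad\E\rho_\l=1 .
\end{equation}
It is positive, and $\nu_\l=\rho_\l\Q$ is the steady state. For every $f\in H^{-1}$, the ratio $A^\l_f(t)/t$ converges almost surely to $\nu_\l(f):=\langle f,\rho_\l\rangle$. Moreover
\begin{equation}\label{main}
\|\rho_\l-1\|\le C\l\kappa_\l\qquad(0<\l\le1).
\end{equation}
\end{theo}

\begin{theo}[Fluctuation-dissipation theorem]\label{tB}
Let $0<\l\le1$. For all $f\in H^{-1}$,
\begin{equation}\label{fdt}
|\nu_\l(f)-\l\G(f)|\le C\l^2\kappa_\l\|f\|_{H^{-1}} .
\end{equation}
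If $f\in L^2(\Omega)$ depends only on the environment in the ball $B_r$, then
\begin{equation}\label{fdtloc}
|\nu_\l(f)-\E f-\l\G(f-\E f)|\le C_r\l^2\kappa_\l^2\|f\| .
\end{equation}
\end{theo}

In dimension two, a centered local function need not belong to $H^{-1}$. The extension of $\G$ used in \eqref{fdtloc}, and in the next theorem, is defined in Lemma \ref{clt}.

\begin{theo}[Einstein relation]\label{tC}
Define $\ell_2\in\R^d$ by $e\cdot\ell_2=\G(e_1\cdot q_e)$. For $0<\l\le1$,
$$|\ell(\l)-\l\Sigma e_1-\l^2\ell_2|\le C\l^3\kappa_\l^2 .$$
In particular $|\ell(\l)/\l-\Sigma e_1|\le C\l$ in every dimension $d\ge2$. If $\Q$ is invariant under $x\mapsto-x$, then $\ell_2=0$.
\end{theo}

This proves the bound conjectured in \cite{BX}, and removes its logarithm in dimension two. The logarithm is, however, really present in the steady state.

\begin{theo}[Optimality]\label{tD}
Let $\Delta(\l)$ be the supremum of the left side of \eqref{fdt} over $\|f\|_{H^{-1}}\le1$. The lower bounds
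$$\|\rho_\l-1\|\ge c\l\kappa_\l,\qquad\Delta(\l)\ge c\l^2\kappa_\l\qquad(\l\text{ small})$$
hold for every environment with $\nabla\chi\ne0$ if $d\ge3$, and for some environment if $d=2$. In every dimension $d\ge2$ there is an environment with $\ell_2\neq0$.
\end{theo}

The existence of steady states and the validity of linear response in general ergodic media were left open in \cite{MP}. Both questions have a negative answer.

\begin{theo}\label{tE}
For every $d\ge2$, each of the following occurs in some environment satisfying Assumptions 1--3.

(a) $\ell(\l)=2\l e_1$ for all $\l>0$, while $\Sigma e_1\ne2e_1$. Moreover, some $f\in\tilde H^{-1}_\infty$ has $\nu_\l(f)=0$ for all $\l>0$ and $\G(f)\ne0$.

(b) For every $\l>0$ there is no steady state, and almost surely $X^\l(t)/t$ has no limit.
\end{theo}

The main difficulty is \eqref{main}. Equation \eqref{rho} has no useful energy estimate on scales larger than $1/\l$. On these scales we treat $x_1$ as time and study products of hitting kernels between successive hyperplanes. Existence of $\rho_\l$ comes from the joint regeneration of two particles, a device used for random walks in \cite{BZ,RS}. The sharp bound comes from expanding the kernels around their homogenized value, and from the fact that the fluctuating terms carry no mass. The renewal structure goes back to \cite{Shen}. The decomposition according to the last fluctuating block is modelled on expansions for polymers at weak disorder \cite{Sinai,IV}. The only input from quantitative homogenization is the optimal corrector estimate of \cite{AKM}, also obtained in \cite{GO}.

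\medskip
Section \ref{s2} introduces the hitting kernels. Section \ref{s3} constructs the steady state, and Section \ref{s4} proves \eqref{main}. Theorems \ref{tB} and \ref{tC} are derived in Section \ref{s5}. Theorems \ref{tD} and \ref{tE} are proved in Appendices A and B.

\begin{rmk}\rm
For i.i.d.\ conductances, Gantert, Guo and Nagel \cite{GGN} obtained the first order expansion of the steady state on local functions when $d\ge3$. For ballistic walks in i.i.d.\ environments, invariant measures equivalent to the static law were constructed in \cite{BCR} for $d\ge4$ and in \cite{Per} for $d=2,3$. A term $\l^3\log\l$ appears in the low density computation of the velocity of the planar lattice Lorentz gas \cite{LF}. This agrees with the remainder in Theorem \ref{tC}, but we do not prove a lower bound for that remainder, nor for the one in \eqref{fdtloc}.
\end{rmk}

\begin{rmk}\rm
The model of \cite{BX} has Lipschitz coefficients and a bounded potential $V$, and it is covered as well. Our proofs use no quantitative smoothness. They apply to Lipschitz fields, and $\omega$ may carry the extra field $V$. The diffusion with potential is a time change of ours with coefficient $e^{-2V}a$. Its velocity is $\ell(\l)/\nu_\l(e^{-2V})$ and its covariance is $\Sigma/\E e^{-2V}$. So \eqref{fdtloc} and Theorem \ref{tC} again give the rate $C\l$.
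\end{rmk}

\section{Hitting kernels}\label{s2}

\subsection{Change of scale and basic estimates}

A linear change of variables, followed by multiplication of $a$ by a constant, only affects $\Lambda$ and $R$. In Sections \ref{s2}--\ref{s4} we may therefore assume that $\Sigma=I$ and that $e_1$ is the first basis vector. We write $x=(x_1,y)$ with $y\in\R^m$, $m=d-1$.

Fix a large constant $h>8R$, to be specified in Section \ref{s41}. Put $\eps=2\l/h$ and replace $a(x)$ by $a(x/\eps)$. The range of dependence is now less than $1/4$. (For $\l>1$, increase $h$ to ensure this, and let the constants depend on $\l$.) After a linear time change, the diffusion $X$ has generator
$$L=e^{-hx_1}\div(e^{hx_1}a\nabla).$$
Equation \eqref{rho} becomes $\A\rho=0$, where $\A u=-\div a(\nabla u-hue_1)$ is the adjoint of $-L$.

Let $P_x,E_x$ refer to the quenched law of $X$. Let $T_t$ be the hitting time of $\{x_1=t\}$, and let $G\varphi(x)=E_x\int_0^\infty\varphi(X_t)dt$. We denote by $\F(U)$ the $\sigma$-field of the environment in $U$, and abbreviate it to $\F[s,t]$ or $\F_{\le t}$ when $U=\{s\le x_1\le t\}$ or $\{x_1\le t\}$. The De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT} hold for $L$ on the scale $1/h$, uniformly in $\omega$ and $\eps$. We use them freely.

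\begin{lm}\label{agmon}
There are $c_0,C_0>0$, depending only on $d$ and $\Lambda$, such that the following holds in every environment.

(a) If $\varrho\ge1$, $n-\varrho\le x_1\le n$ and $r\ge C_0\varrho$, then $P_x(\diam X[0,T_n]\ge r)\le e^{-c_0hr}$.

(b) If $Q,Q'$ are unit cubes centered at $z,z'$, then
$$\|1_QG1_{Q'}\|_{L^2\to L^2}\le C_h\,e^{h(z_1'-z_1)/2-c_0h|z-z'|}.$$
\end{lm}

\begin{proof}
We use Agmon's method of exponential weights \cite{Ag}. All integrals here are taken against $e^{hx_1}dx$. Integration by parts gives $h^2\int v^2\le4\int|\nabla v|^2$ for compactly supported $v$. Thus $-L$ is bounded below by $ch^2$, and $G$ is its inverse. If $-Lv=\varphi$, then
$$\int a\nabla(\psi v)\cdot\nabla(\psi v)=\int v^2a\nabla\psi\cdot\nabla\psi+\int\varphi\psi^2v .$$
Take $\psi=\zeta e^{-ch|\cdot-x|}$, with $\zeta$ a cutoff and $c$ small. We obtain
$$h^2\int\psi^2v^2\le C\int v^2|\nabla\zeta|^2e^{-2ch|\cdot-x|}+C\int|\varphi v|\psi^2 .$$
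With $v=G\varphi$, $x=z$ and $\zeta\uparrow1$, this gives (b).

For (a), let $v$ be the probability of leaving $B_r(x)$ before $T_n$, extended by zero beyond level $n$. Take $\zeta=1$ on $B_{r-1}(x)$. The last inequality and local boundedness give $v(x)^2\le Ch^dr^de^{h\varrho-2ch(r-1)}$, which implies (a).
\end{proof}

Let $H_n(x,\cdot)$ be the law of the transverse coordinate of $X(T_n)$ under $P_x$. Let $H^j_n$ be its restriction to the event $\{T_n<T_{n-j-1/2}\}$; it is $\F[n-j-\frac12,n]$-measurable. Put $K_n(y,\cdot)=H_n((n-1,y),\cdot)$. Kernels act on measures from the right and on functions from the left.

For large $h$, Lemma \ref{agmon}(a) gives
\begin{equation}\label{mom}
E_x\exp(3\diam X[0,T_n])\le e^{C\varrho},
\end{equation}
with $C$ independent of $h$. This has the following consequence.

\medskip\noindent
{\bf Localization.} Compose $l$ kernels of the following type: run $X$ from a level in $[n-1,n)$ up to level $n$, restrict to an event, and record the initial or the final transverse position. Start from $y$, and discard the trajectories that leave the cylinder $\R\times B_\varrho(y)$. What remains depends only on the environment in this cylinder. The discarded part, integrated against $e^{|y'-y|}$, is at most $C^le^{-\varrho}$.

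\medskip
Let $\square_N=(N+1,N+2)\times(0,1)^m$. If $\varphi$ is supported in $\square_N$ and $\|\varphi\|_{L^2}\le1$, then the strong Markov property and Lemma \ref{agmon}(b) show that $v=G\varphi(N,\cdot)$ satisfies
\begin{equation}\label{green}
G\varphi=H_Nv\ \text{ on }\{x_1\le N\},\qquad\|v\|_{C^\alpha(B_1(y))}\le Ce^{-|y|}.
\end{equation}
Here $2\alpha\in(0,1)$ is a De Giorgi--Nash exponent.

\begin{lm}\label{stat}
Let $s\in L^2(\Omega)$. Let $u$ be a random field, stationary under transverse translations and locally square integrable in $(\omega,x)$, that solves $\A u=s$ in $\{x_1>1\}$. Suppose that
$$\limsup_{z\uparrow1}\,(1-z)\sum_{N\ge1}z^N\,\E\int_{\square_N}u^2\le b^2 .$$
Then some $U\in\D$ satisfies $\A U=s$ and $\|U\|\le b$. If $u\ge0$ and $\E\int_{\square_N}u\ge c$ for all $N$, then $U\ge0$ and $\E U\ge c$.
\end{lm}

\begin{proof}
The field $u^t(x,\omega)=u(x+te_1,(-te_1).\omega)$ solves the same equation in $\{x_1>1-t\}$, and $u^t(0,x.\omega)=u^{t-x_1}(x,\omega)$. Let $U$ be a weak limit point in $L^2(\Omega)$ of $U_\tau=\tau\int_2^\infty e^{-\tau t}u^t(0)\,dt$ as $\tau\to0$. On a fixed ball, $e^{\tau x_1}U_\tau(x.\omega)$ differs by $O(\tau)$ in $L^2$ from an exact solution. So $\A U=s$, and $U\in\D$ by Caccioppoli's inequality. The bounds pass to the limit.
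\end{proof}

\subsection{Words}\label{words}

We shall use two decompositions $K_n=\sum_{j\ge0}V_{n,j}$. In both, $V_{n,j}$ is $\F[n-j-\frac12,n]$-measurable and is defined in a translation covariant way. For a word $\gamma=(j_1,\dots,j_l)$ of length $|\gamma|=l$, put
$$V_{s,\gamma}=V_{s+1,j_1}\cdots V_{s+l,j_l}.$$

Call $\gamma$ \emph{closed} if $j_i<i$ for all $i$. In that case $V_{s,\gamma}$ is $\F[s+\frac12,s+l]$-measurable, hence independent of $\F_{\le s}$. Call $\gamma$ \emph{connected} if none of its proper nonempty suffixes is closed, and \emph{irreducible} if it is closed and connected.

A word that has a nonempty closed suffix has exactly one irreducible suffix, namely the shortest closed one. In a connected word, each $i\ge2$ belongs to some interval $(i'-j_{i'},i']$ with $i'\ge i$. Therefore
\begin{equation}\label{length}
l-1\le j_2+\dots+j_l\qquad\text{for connected words.}
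\end{equation}

\section{Construction of steady states}\label{s3}

In this section the constants depend on $h$, but not on $\eps$.

\subsection{Joint regeneration of two particles}

For $g\ge0$, the function $H^1_ng$ is $L$-harmonic in $\{n-\frac32<x_1<n\}$. By Harnack's inequality, there is $\theta>0$ such that
$$V_{n,0}(y,\cdot):=\theta H^0_n((n-\tfrac14,y),\cdot)\le H^1_n((n-1,y),\cdot).$$
With the starting point $(n-1,y)$ understood, put $V_{n,1}=H^1_n-V_{n,0}$ and $V_{n,j}=H^j_n-H^{j-1}_n$ for $j\ge2$. These kernels are nonnegative. Boundary H\"older continuity and Harnack's inequality give
\begin{equation}\label{ell}
V_{n,0}(y,B_{1/8}(y'))\ge c\qquad\text{for }|y-y'|\le1 .
\end{equation}

Run two independent copies of the chain with kernels $K_n$ in the same environment. Give step $n$ the label $j_n$, the larger of the two indices $j$ used at that step. This defines a decomposition $K_n\otimes K_n=\sum_jW_{n,j}$ to which Section \ref{words} applies. Given the past, $j_n=0$ has probability at least $c$, and $j_n\ge k$ has probability at most $Ce^{-ck}$.

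Call $t$ a \emph{cut} if $j_n<n-t$ for all $n>t$. Given the past up to $t$, this has probability at least $c$: require a bounded number of zero labels, then use a union bound. If $t$ is not a cut, this is discovered after a number of steps with an exponential tail, and we can try again from there. Hence the first positive cut has an exponential tail, uniformly in the environment and the starting points.

Let $\phi(y)\in[c,1]$ be the annealed probability that $0$ is a cut, when the initial positions differ by $y$. View $\sum_{\gamma}\E W_{0,\gamma}$, summed over irreducible words of length $l$, as a kernel $Q_l$ acting on the difference of the positions. Put
$$p_l(y,dy')=\phi(y)^{-1}Q_l(y,dy')\phi(y').$$
The quenched probability that $l$ is a cut is $\F[l+\frac12,\infty)$-measurable, as a function of the positions at step $l$. So $p_l$ is the annealed law of the next cut $l$ and of the difference at that step, given that $0$ is a cut. In particular $p=\sum_lp_l$ is a Markov kernel.

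Define $\bar p_l$ and $\bar p$ in the same way for two particles in independent environments. These are symmetric convolution kernels. By \eqref{ell},
\begin{equation}\label{ell2}
p_1(y,B_{1/4}(y'))\ge c,\quad\bar p_1(y,B_{1/4}(y'))\ge c\qquad\text{for }|y-y'|\le1.
\end{equation}

\begin{lm}\label{pert}
For some $c_1>0$ and all $y$,
\begin{gather*}
\sum_l\int e^{c_1(l+|y'-y|)}(p_l+\bar p_l)(y,dy')\le C,\\
\sum_l\int e^{c_1(l+|y'-y|)}|p_l-\bar p_l|(y,dy')\le Ce^{-c_1|y|}.
\end{gather*}
\end{lm}

\begin{proof}
The first bound follows from the tail of the first cut and from \eqref{mom}.

For the second, let $N=\lfloor c'|y|\rfloor$. Up to probability $Ce^{-cN}$, the first $2N$ steps determine whether $0$ is a cut, the next cut, and the difference there. Localize each particle in the cylinder of radius $|y|/3$ around its starting point. This changes the law of these steps by at most $C^Ne^{-|y|/3}$ in total variation. For large $|y|$ the two cylinders carry independent environments. Taking $c'$ small, we get $\sum_l|p_l-\bar p_l|(y,\R^m)\le Ce^{-c|y|}$. The Cauchy--Schwarz inequality and the first bound allow us to insert the weight, after decreasing $c_1$.
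\end{proof}

\subsection{A second moment bound}

\begin{prop}\label{second}
Let $\mu_N=\Leb\,K_1\cdots K_N$. Then
$$\limsup_{z\uparrow1}\,(1-z)\sum_Nz^N\E[\mu_N(B_1)^2]\le C .$$
\end{prop}

\begin{proof}
The measure $\E[\mu_N\otimes\mu_N]$ is invariant under diagonal translations. It is thus the product of Lebesgue measure and a measure in the difference variable. Let $\pi_N$ be the latter, multiplied by $\phi$. Splitting off the irreducible suffix gives
$$\pi_N=\sum_{l\le N}\pi_{N-l}p_l+r_N ,$$
where $r_0=\pi_0$, and $r_N\ge0$ collects the words with no nonempty closed suffix.

Such a word, followed by a cut at $N$, leaves no cut in $[0,N)$. So these words have total probability at most $Ce^{-cN}$. Together with \eqref{mom}, this gives $r_N(B_1(y))\le Ce^{-cN}$ for all $y$, with a smaller $c$. Similarly $\pi_N(B_1(y))\le C(1+N)^m$.

For $z\in[\frac12,1)$, set $\pi=(1-z)\sum z^N\pi_N$, $p^z=\sum z^lp_l$ and $\bar p^z=\sum z^l\bar p_l$. Then
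\begin{equation}\label{abel}
\pi=\pi p^z+(1-z)r,\qquad r\ge0,\qquad\sup_yr(B_1(y))\le C .
\end{equation}
It suffices to bound the finite quantity $M=\int e^{-c_1|y|/2}\,\pi(dy)$ for $z$ close to $1$.

\smallskip
\emph{Step 1: large balls.} We claim that
\begin{equation}\label{balls}
\pi(B_\varrho)\le C(\varrho^m+M)\qquad(\varrho\ge1).
\end{equation}
Take an even Schwartz function $f_0\ge1_{B_1}$ with Fourier transform supported in $B_1$. Put $f=f_0(\cdot/\varrho)$ and $g=\sum_{n\ge0}(\bar p^z)^nf$. By symmetry and \eqref{ell2}, the symbol of $1-\bar p^z$ is at least $c(1-z+|k|^2)$ for $|k|\le1$. Hence $g$ is even, $(1-z)g(0)\le C$ and $|\nabla^2g|\le C$. Since $\bar p^z$ has mass at most $z$, we also have $(1-z)r(g)\le C\varrho^m$. By \eqref{abel},
$$\pi(f)=\pi(g-\bar p^zg)=(1-z)r(g)+\pi\big((p^z-\bar p^z)g\big).$$
Now $g(y')=g(0)+O(|y'|^2)$. As $p1=\bar p1=1$, Lemma \ref{pert} gives $|(p^z-\bar p^z)1|\le C(1-z)e^{-c_1|y|}$. It follows that $|(p^z-\bar p^z)g|\le Ce^{-c_1|y|/2}$, which proves \eqref{balls}.

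Summing \eqref{balls} over shells, we find a constant $k$ such that
\begin{equation}\label{Mk}
M\le2\pi(B_k)+C .
\end{equation}

\smallskip
\emph{Step 2: a Lyapunov function.} Let $v(y)=(1+|y|^2)^{1/2}$. By convexity, symmetry and \eqref{ell2}, we have $\bar pv-v\ge cv^{-3}$. By Lemma \ref{pert}, $pv-v\ge cv^{-3}$ for $|y|\ge k'$, where $k'$ is a constant. The function $u=(v-(1+k'^2)^{1/2})_+$ therefore satisfies $pu-u\ge c1_S$ everywhere, with $S=\{k'\le|y|\le k'+2\}$.

Let $u_\varrho=u\,\zeta(\cdot/\varrho)$, where $\zeta$ is smooth and $1_{B_1}\le\zeta\le1_{B_2}$. For large $\varrho$,
$$pu_\varrho-u_\varrho\ge c1_S-C\varrho^{-1}1_{B_{3\varrho}}.$$
Indeed, on $B_{\varrho/2}$ the cutoff has an exponentially small effect. On $B_{3\varrho}\setminus B_{\varrho/2}$, use the symmetry of $\bar p$, Lemma \ref{pert}, and the bound $|\nabla^2u_\varrho|\le C/\varrho$ outside $B_{\varrho/4}$. Outside $B_{3\varrho}$, $u_\varrho$ vanishes.

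On the other hand, \eqref{abel} and Lemma \ref{pert} give
$$\pi(pu_\varrho-u_\varrho)\le\pi\big((p-p^z)u_\varrho\big)\le C_\varrho(1-z)M .$$
Finally, iterating $\pi\ge\frac12\pi p_1$ and using \eqref{ell2}, we get $\pi(B_k)\le C\pi(S)$. Combining these bounds with \eqref{balls} and \eqref{Mk},
$$M\le C\varrho^{m-1}+\big(C/\varrho+C_\varrho(1-z)\big)M .$$
Choose $\varrho$ large, and then $z$ close to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{tA}, except for \eqref{main}}

\emph{Existence.} Define $u\ge0$ on $\{x_1>1\}$ by $\int u\varphi=\int G\varphi(0,y)\,dy$. It solves $\A u=0$. For $\varphi$ supported in $\square_N$, \eqref{green} gives $\int u\varphi=\mu_N(G\varphi(N,\cdot))$. By transverse stationarity,
$$\E\int_{\square_N}u^2\le C\,\E[\mu_N(B_1)^2].$$
Moreover $\E\mu_N=\Leb$, and $G1_{\square_N}(N,y)\ge c$ for $|y|\le1$ by Aronson's lower bound \cite{Ar}. Hence $\E\int_{\square_N}u\ge c$. Lemma \ref{stat} and Proposition \ref{second} now provide a solution $\rho_\l\ge0$ of \eqref{rho}, with
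\begin{equation}\label{crude}
\sup_{0<\l\le1}\|\rho_\l\|<\infty .
\end{equation}

\emph{Invariance and uniqueness.} Let $\rho\in\D$ be any solution of $\A\rho=0$. For $g\in L^\infty(\Omega)$ and $\tau>0$, put $v=\int_0^\infty e^{-\tau t}E_0\,g(X_t.\omega)\,dt$. This bounded stationary field solves $\tau v-Lv=g$, so it belongs to $\D$. Testing its equation with $\rho$ gives $\tau\E[v\rho]=\E[g\rho]$. Thus $\rho\Q$ is invariant for the environment process, and so are its positive and negative parts.

The transition densities of $X$ are positive and $\Q$ is ergodic. Hence a nonnegative invariant density is either zero or almost everywhere positive. This gives uniqueness, positivity, and ergodicity of the process under $\rho_\l\Q$. By Birkhoff's theorem, $\rho_\l\Q$ is the steady state.

\emph{Observables in $H^{-1}$.} We return to the original units. By \cite[Lemma 2.2]{MP}, $\E E_0\sup_{t\le1}|A^0_f(t)|^2\le8\|f\|^2_{H^{-1}}$. The Girsanov density on $[0,1]$ has a second moment bounded uniformly in $\omega$. Therefore
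$$\E\Big[\rho_\l\,E_0\sup_{t\le1}|A^\l_f(t)|\Big]\le C_\l\|\rho_\l\|\,\|f\|_{H^{-1}} .$$
The stationary mean of $A^\l_f(1)$ equals $\langle f,\rho_\l\rangle$ for centered $f\in L^2\cap H^{-1}$, and thus for all $f\in H^{-1}$ by density. Birkhoff's theorem gives the almost sure convergence. In particular, $\nu_\l$ extends the weak steady state of \cite{MP}.\qed

\section{Continuity of steady states}\label{s4}

We prove \eqref{main}, in the units of Section \ref{s2}. The main step is to solve $\A U=s$ when $s$ is a superposition of local sources of zero mass.

\begin{prop}\label{poisson}
There are $\eps_0,C_*>0$ with the following property. Let $\eps\le\eps_0$ and let $r\ge1$ be an integer. Let $\sigma\in L^2(\Omega\times\R^d)$ be $\F(B_r)$-measurable and supported in $B_1$, with $\int\sigma\,dx=0$. Put $\sigma_{x'}(x,\omega)=\sigma(x-x',x'.\omega)$ and $s=\int\sigma_{x'}\,dx'$. Then some $U\in\D$ satisfies
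$$\A U=s,\qquad\|U\|\le e^{C_*r}\|\sigma\|_{L^2(\Omega\times\R^d)} .$$
\end{prop}

We shall choose first $h$, then a large integer $j_0$, and finally $\eps_0$.

\subsection{Expansion around the homogenized kernel}\label{s41}

Let $P$ be the kernel $K_n$ for $a=I$. It is the convolution with an even Schwartz function $\mathsf p$, whose Fourier transform is $e^{-\psi(k)}$ with
$$\psi(k)=(h^2/4+|k|^2)^{1/2}-h/2 .$$
Complete $H^j_n$ to a Markov kernel by placing the missing mass at the transverse coordinate of the starting point. Let $K^j_n$ be this kernel, started from level $n-1$. In this section we use the decomposition
$$V_{n,0}=P,\qquad V_{n,j_0}=K^{j_0}_n-P,\qquad V_{n,j}=K_n^j-K_n^{j-1}\quad(j>j_0).$$
The letters $1,\dots,j_0-1$ do not occur. Note that $V_{n,j}1=0$ for $j\neq0$.

For $z\in\Z^m$, let $[g]_z$ be the $C^\alpha$ norm of $g$ on the cube $Q_z=z+[-1,1]^m$. For a kernel $V$, let $|V|_z$ be the best constant in
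$$[Vg]_z\le|V|_z\sum_{z'}e^{-2|z-z'|}[g]_{z'} .$$

\begin{lm}\label{letters}
There are $c_2,C_2>0$, depending only on $d$ and $\Lambda$, such that for $h,j_0\ge C_2$,
$$|P|_z\le C_2,\qquad|V_{n,j_0}|_z\le C_2h,\qquad|V_{n,j}|_z\le e^{-c_2hj}\quad(j>j_0).$$
Moreover, for every $q<\infty$, we have $\big\||V_{n,j_0}|_z\big\|_{L^q(\Omega)}\le e^{-c_2hj_0}$ when $\eps$ is small enough.
\end{lm}

\begin{proof}
The bound on $P$ follows from \eqref{mom}. The functions $H_ng$, $(H_n-H_n^j)g$ and $1-H_n^j1$ are $L$-harmonic near level $n-1$. Their $C^{2\alpha}$ norms there are at most $Ch$ times their local suprema. The last two only involve trajectories of diameter at least $j-1$. So Lemma \ref{agmon}(a) gives $|K_n|_z\le Ch$ and $|K_n-K^j_n|_z\le Che^{-c_0hj/2}$.

It remains to show that $|K_1-P|_0\to0$ almost surely as $\eps\to0$. By \eqref{mom}, it suffices to prove that $[(K_1-P)g_\eps]_0\to0$ when the $g_\eps$ are bounded in $C^\alpha$ and supported in a fixed ball. Along a subsequence, $g_\eps\to g$ uniformly. The functions $H_1g_\eps$ are bounded and equicontinuous up to the boundary. By the homogenization theorem, which includes the weak convergence of fluxes \cite[Chapters 5 and 7]{JKO}, every limit point solves $\Delta u+h\partial_1u=0$ in $\{x_1<1\}$ with boundary value $g$. This problem has a unique bounded solution. Thus $(K_1-P)g_\eps\to0$ locally uniformly, and in $C^\alpha$ by interpolation with the $C^{2\alpha}$ bound.
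\end{proof}

We also expand the source. For $n\ge1$ define the signed kernel
$$S_n(y,\cdot)=\int_{n-r-2}^{n-r-1}dt\int\sigma_{(t,y)}(x)H_n(x,\cdot)\,dx .$$
Let $S_n^k$ be defined with the completed kernel $H_n^k$ in place of $H_n$. Let $k_0$ be a large fixed multiple of $r$. Put $S_{n,k_0}=S_n^{k_0}$, and $S_{n,k}=S_n^k-S_n^{k-1}$ for $k>k_0$. These kernels are $\F[n-k-\frac12,n]$-measurable and annihilate constants. For large $h$, Lemma \ref{agmon}(a) gives
\begin{equation}\label{src}
|S_{n,k}g(y)|\le e^{Cr-10k}\,\varsigma_n(y)\sum_{z'}e^{-2|z-z'|}[g]_{z'}\qquad(y\in Q_z).
\end{equation}
Here $\varsigma_n(y)=\int_{n-r-2}^{n-r-1}\|\sigma_{(t,y)}\|_{L^1}dt$ is $\F_{\le n-1}$-measurable, with norm at most $C\|\sigma\|$.

We shall meet two kinds of blocks ending at level $N$.
\begin{itemize}
\item An irreducible word $\gamma=(0,j_2,\dots,j_l)$. We write $V_{N-l,\gamma}=PT_{N,\gamma}$, and put $J=\sum j_i$ and $\theta_\gamma=1$.
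\item A \emph{source word}, that is, a connected word $\gamma=(k,j_2,\dots,j_l)$ with $k\ge k_0$ and $l\le N$. We write $T_{N,\gamma}=S_{N-l+1,k}V_{N-l+2,j_2}\cdots V_{N,j_l}$, and put $J=k+\sum j_i$ and $\theta_\gamma=e^{Cr}\|\sigma\|$. This $C$ may depend on $h$ and $j_0$.
\end{itemize}
By \eqref{length}, $l\le J+1$. So there are at most $2\cdot4^J$ words of each kind with a given $J$. Except for the word $(0)$, the kernel $T_{N,\gamma}$ is $\F[N-2J,N]$-measurable and annihilates constants, because the last letter of a connected word of length at least two is nonzero.

\begin{lm}\label{blocks}
Fix $h$ large enough, and let $\eps\le\eps_0(j_0)$. There are random weights $\mathsf w$, depending only on the kernels that make up $T_{N,\gamma}$ (and on $\varsigma$ for source words), such that for all $g$ and all $y\in Q_z$,
$$|T_{N,\gamma}g(y)|\le\sum_{z'}\mathsf w(y,z')[g]_{z'},\qquad\|\mathsf w(y,z')\|\le C\theta_\gamma e^{-10J}e^{-|z-z'|} .$$
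The constant $C$ does not depend on $j_0$.
\end{lm}

\begin{proof}
Iterating the definition of $|V|_z$ gives weights that are sums, over paths $(z_i)$ from $z$ to $z'$, of products of factors $|V_{n_i,j_i}|_{z_{i-1}}e^{-2|z_i-z_{i-1}|}$. Only the factors with $j_i=j_0$ lack a good deterministic bound. Those whose levels $n_i$ are congruent modulo $j_0+1$ are independent. Apply H\"older's inequality to the $j_0+1$ classes, and Lemma \ref{letters} with $q=2(j_0+1)$. Summing over paths, we get the bound $C_3^le^{-c_2h\sum j_i}e^{-|z-z'|}$, with $C_3$ independent of $h$ and $j_0$. Since $l\le1+\sum j_i$, it suffices to take $c_2h\ge10+\log C_3$.

For a source word, use \eqref{src} for the first letter. Bound the next $j_0$ letters deterministically, at the cost of a constant. The remaining factors with $j_i=j_0$ are independent of $\varsigma$.
\end{proof}

From now on $h$ is fixed.

\subsection{Fluctuations of a block and the averaged evolution}

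For a smooth function $g$, put $D(g)^2=\sum_z\sup_{Q_z}|\nabla g|^2$.

\begin{lm}\label{noise}
Let $T=T_{N,\gamma}$ with $\gamma\ne(0)$, and let $g$ be a deterministic Schwartz function. Let $f$ be a random function, independent of $T$, with $\sup_y\|f(y)\|\le1$. Then
$$\Big\|\int f\,(Tg-\E Tg)\,dy\Big\|\le C\theta_\gamma e^{-9J}D(g),$$
with $C$ independent of $j_0$.
\end{lm}

\begin{proof}
Put $d_z=\sup_{z'}e^{-|z-z'|/2}\sup_{Q_{z'}}|\nabla g|$, so that $\sum d_z^2\le CD(g)^2$. For $y\in Q_z$, we have $[g-g(y)]_{z'}\le Cd_ze^{3|z-z'|/4}$. Since $T1=0$,
$$\xi(y):=Tg(y)=T(g-g(y))(y).$$
Lemma \ref{blocks} gives $\|\xi(y)\|\le C\theta_\gamma e^{-10J}d_z$.

Each factor $V$ of $T$ is a Markov kernel or a difference of two such kernels. Localizing the last expression for $\xi(y)$ in the cylinder of radius $\varrho$ around $y$ therefore changes it by at most $C^J\theta_\gamma e^{-\varrho}d_z$ in $L^2(\Omega)$. For source words we need $\varrho\ge r+1$, but smaller radii are absorbed in $C^J$ because $J\ge r$. Taking $\varrho=|y-y'|/4$, we obtain for $y\in Q_z$ and $y'\in Q_{z'}$
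$$|\mathrm{Cov}(\xi(y),\xi(y'))|\le C\theta_\gamma^2d_zd_{z'}\min\big(e^{-20J},C^Je^{-|y-y'|/4}\big).$$
The integral of the minimum over $y'$ is at most $CJ^me^{-20J}$. By independence, the square of the norm to be estimated is at most $\iint|\mathrm{Cov}(\xi(y),\xi(y'))|\,dy\,dy'$. The lemma follows.
\end{proof}

Let $b_l=\sum_\gamma\E V_{0,\gamma}$, the sum being over irreducible words of length $l$. These are convolution operators. Define $Z_0=\mathrm{Id}$ and $Z_n=\sum_{l\le n}b_lZ_{n-l}$.

\begin{lm}\label{renew}
For all large $j_0$, $D(Z_n\mathsf p)^2\le C(1+n)^{-1-m/2}$, with $C$ independent of $j_0$.
\end{lm}

\begin{proof}
Let $\beta_l(k)$ be the symbol of $b_l$. Then $\beta_1=e^{-\psi}$, and $\beta_l(0)=0$ for $l\ge2$. By Lemma \ref{blocks}, for complex $k$ with $|\mathrm{Im}\,k|\le\frac12$,
$$\sum_{l\ge2}2^l|\beta_l(k)|\le C(1+|k|)\,|e^{-\psi(k)}|\sum_{J\ge j_0}8^Je^{-10J}\le\eta ,$$
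where $\eta\to0$ as $j_0\to\infty$. The symbols $\hat Z_n(k)$ have generating function $1/(1-\sum_l\beta_l(k)\zeta^l)$.

Fix $k_*>0$ small. For complex $|k|\le2k_*$, Rouch\'e's theorem shows that the denominator has exactly one zero $\zeta(k)$ in $\{|\zeta|\le\frac32\}$. It is analytic in $k$, and satisfies $\zeta(k)=e^{\psi(k)}+O(\eta)$ and $\zeta(0)=1$. For real $k$ we have $\zeta(-k)=\overline{\zeta(k)}$, so $\log|\zeta(k)|$ is the even part of $\log\zeta(k)$. Cauchy's estimates then give
$$\log|\zeta(k)|=\psi(k)+O(\eta|k|^2)\ge c|k|^2\qquad(k\text{ real},\ |k|\le k_*).$$
For real $|k|\ge k_*$ and small $\eta$, the denominator is bounded away from zero on a fixed disc of radius larger than $1$. The residue theorem yields $|\hat Z_n(k)|\le Ce^{-cn\min(|k|^2,1)}$ for all real $k$. By Sobolev's inequality,
$$D(Z_n\mathsf p)^2\le C\int|k|^2(1+|k|)^{2m}|\hat Z_n(k)|^2e^{-2\psi(k)}dk\le C(1+n)^{-1-m/2}.\qedhere$$
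\end{proof}

\subsection{Proof of Proposition \ref{poisson}}

Put $\mu_N=\sum_{n=1}^N\Leb\,S_nK_{n+1}\cdots K_N$, with $\mu_N=0$ for $N\le0$. This signed measure is $\F_{\le N}$-measurable and transversally stationary. Let $f_N$ be the density of $\mu_NP$. By \eqref{mom}, the quantity $\mathsf m_N=\|f_N(y)\|=\|\mu_N(\mathsf p)\|$ is finite.

Expand all kernels, and split off the irreducible suffix when there is one. For fixed $N$ the expansion converges absolutely, by Lemma \ref{agmon}(a). It gives
\begin{equation}\label{ren}
\mu_N=\sum_{\gamma\text{ irreducible}}(f_{N-|\gamma|}\,dy)\,T_{N,\gamma}+\sum_{\gamma\text{ source word}}\Leb\,T_{N,\gamma}.
\end{equation}
In the first sum, $f_{N-|\gamma|}$ is independent of $T_{N,\gamma}$. In the second, $\Leb\,\E T_{N,\gamma}=0$, since $\E T_{N,\gamma}$ is a convolution of zero mass.

Let $\xi_{N,\gamma}$ be the term of \eqref{ren} indexed by $\gamma\ne(0)$, with $T_{N,\gamma}$ replaced by $T_{N,\gamma}-\E T_{N,\gamma}$. Then $\mu_N=\sum_l\mu_{N-l}b_l+\sum_\gamma\xi_{N,\gamma}$, and hence
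$$\mu_N(\mathsf p)=\sum_\gamma\sum_{t\le N}\xi_{t,\gamma}(Z_{N-t}\mathsf p).$$
For fixed $\gamma$, the term of index $t$ is $\F_{\le t}$-measurable, and its conditional mean given $\F_{\le t-2J-1}$ is zero. So the terms are orthogonal within each residue class of $t$ modulo $2J+1$. Since $m\ge1$, Lemma \ref{renew} gives $\sum_nD(Z_n\mathsf p)^2\le C$. By Lemma \ref{noise},
$$\mathsf m_N\le C\sum_{J\ge j_0}4^JJ^{1/2}e^{-9J}\,\max_{t<N}\mathsf m_t+e^{Cr}\|\sigma\| .$$
Fix $j_0$ so that the coefficient of the maximum is at most $\frac12$, and then fix $\eps_0$. We obtain
\begin{equation}\label{mN}
\sup_N\mathsf m_N\le e^{Cr}\|\sigma\| .
\end{equation}

Now let $s^+=\int_{x_1'>-r-1}\sigma_{x'}\,dx'$, and define $u$ by $\int u\varphi=\int s^+G\varphi$. By Lemma \ref{agmon}(b), $u$ is locally square integrable in $(\omega,x)$. It solves $\A u=s$ in $\{x_1>1\}$. For $\varphi$ and $v$ as in \eqref{green},
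$$\int u\varphi=\mu_N(v)+\int_{x_1'>N-r-1}\Big(\int\sigma_{x'}\,G\varphi\Big)dx' .$$
We bound both terms by random variables that do not depend on $\varphi$. For the second term, Lemma \ref{agmon}(b) gives such a bound, of norm at most $e^{Cr}\|\sigma\|$. For the first, insert \eqref{ren} and $[v]_{z'}\le Ce^{-|z'|}$ into Lemma \ref{blocks}. The weights are independent of $f_{N-|\gamma|}$, so \eqref{mN} gives a bound of the same size. Hence $\E\int_{\square_N}u^2\le e^{Cr}\|\sigma\|^2$ for all $N$, and Lemma \ref{stat} completes the proof.\qed

\subsection{Proof of \eqref{main}}\label{s44}

In the original units, Theorem 1 of \cite{AKM} implies the following under Assumptions 1--4. For $t\ge1$ and $|e|=1$, the averages of $\nabla\chi_e$ and $q_e$ against the homogenized heat kernel at time $t^2$ have $L^2(\Omega)$ norm at most $Ct^{-d/2}$.

Let $\Pi_{\le t}$ and $\Pi_{>t}$ be the spectral projections of the translation group on frequencies $|k|\le t$ and $|k|>t$. The estimate just quoted gives
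\begin{equation}\label{akm}
\|\Pi_{\le t}\nabla\chi_e\|+\|\Pi_{\le t}q_e\|\le Ct^{d/2}\qquad(t>0).
\end{equation}
Let $\chi^{>t}\in\D$ be the centered function with gradient $\Pi_{>t}\nabla\chi$. Summing over dyadic shells, $\|\chi^{>t}\|\le C\kappa_t$ for $t\le1$. For $d\ge3$ this also shows that $\chi$ exists in $L^2(\Omega)$.

By \eqref{crude}, we may assume that $\eps\le\eps_0$. Put $\delta=\eps\kappa_\eps$. In the rescaled units, let $\Psi=\nabla\chi(\cdot/\eps)$, $q=q_{e_1}(\cdot/\eps)$ and $\phi=\eps\chi^{>\eps}(\cdot/\eps)$. Let $\eta$ be an even smooth probability density supported in $B_{1/2}$. Then \eqref{akm} gives
$$\|\phi\|+\|\Psi-\nabla\phi\|+\|\eta*q\|\le C\delta .$$

\emph{Step 1: a massive approximation.} Let $M$ be a large constant, chosen in Step 3. By the Lax--Milgram lemma there is $w\in\D$ with $Mw+\A(1+w)=0$. Put $v=w+h\phi$. Using the corrector equation and testing with $v$, we get
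\begin{multline*}
M\|v\|^2+\E[a\nabla v\cdot\nabla v]-h\E[v\,ae_1\cdot\nabla v]\\
=Mh\E[\phi v]-h\E[a(\Psi-\nabla\phi)\cdot\nabla v]-h^2\E[\phi\,ae_1\cdot\nabla v].
\end{multline*}
Hence $\|w\|+\|\nabla w+h\Psi\|\le C\delta$. The flux $\mathbf j=a(h(1+w)e_1-\nabla w)$ satisfies $Mw=-\div\mathbf j$ and $\|\mathbf j-he_1-hq\|\le C\delta$. So $F=\eta*(\mathbf j-he_1)$ has norm at most $C\delta$.

\emph{Step 2: $Mw$ as a source of zero mass.} Define
$$\sigma(x)=M\big(w(x)-(\eta*w)(0)\big)\eta(x)-F(0)\cdot\nabla\eta(x).$$
It is supported in $B_1$, has integral zero, and $\|\sigma\|\le C\delta$. Since $M\eta*\eta*w=-\div(\eta*F)$,
$$\int\sigma_{x'}\,dx'=Mw-M\eta*\eta*w-\div(\eta*F)=Mw .$$

\emph{Step 3: localization.} Let $w^r(x)=\E[w(x)\,|\,\F(B_r)]$. The coefficients in $B_r$ are $\F(B_r)$-measurable, so $w^r$ solves the same equation as $w$ in $B_r$. Thus $(M+\A)(w-w^r)=0$ in $B_r$. Caccioppoli's inequality with the weight $e^{-c\sqrt M|x|}$ gives, for $r\ge3$,
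$$\|w-w^r\|_{H^1(B_1)}\le C_Me^{-c\sqrt Mr}\|w-w^r\|_{L^2(B_r)},$$
with $c$ independent of $M$. Therefore $\sigma^r=\E[\sigma\,|\,\F(B_r)]$ satisfies
$$\|\sigma-\sigma^r\|\le C_M\,\delta\,r^{d/2}e^{-c\sqrt Mr}.$$
Choose $M$ with $c\sqrt M>C_*+1$. Apply Proposition \ref{poisson} to $\sigma^3$ and to each $\sigma^r-\sigma^{r-1}$, $r\ge4$, and sum. We obtain $U$ with $\A U=Mw$ and $\|U\|\le C\delta$. It belongs to $\D$ by Caccioppoli's inequality.

Finally, $\A(1+w+U)=0$. For small $\eps$, uniqueness gives $\rho_\l=(1+w+U)/\E[1+w+U]$. Since $\delta\le C\l\kappa_\l$, this proves \eqref{main}.\qed

\section{Fluctuation-dissipation theorem and Einstein relation}\label{s5}

We work in the original units. Put $\RR_\l=\nabla\rho_\l+2\l\nabla\chi$. This field lies in the closure of $\{\nabla g:g\in\D\}$. By \eqref{rho} and the corrector equation,
\begin{equation}\label{R}
\E[a\RR_\l\cdot\nabla g]=2\l\,\E[(\rho_\l-1)\,ae_1\cdot\nabla g]\qquad(g\in\D).
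\end{equation}
Letting $\nabla g\to\RR_\l$ and using \eqref{main}, we get
\begin{equation}\label{Rb}
\|\RR_\l\|\le C\l\|\rho_\l-1\|\le C\l^2\kappa_\l .
\end{equation}
For $f=\div F$ we have $\nu_\l(f)-\l\G(f)=-\E[F\cdot\RR_\l]$. Hence $\Delta(\l)^2=\frac12\E[a\RR_\l\cdot\RR_\l]$, and \eqref{fdt} follows.

\begin{lm}\label{clt}
Suppose that $\|f\|\le1$ and $\|\Pi_{\le t}f\|\le t^{d/2}$ for all $t>0$. Then the limit
$$\G(f):=\lim_{t\to0}\G(\Pi_{>t}f)=-2\lim_{t\to0}\E[\chi^{>t}f]$$
exists, and $|\nu_\l(f)-\l\G(f)|\le C\l^2\kappa_\l^2$ for $0<\l\le1$.
\end{lm}

\begin{proof}
By \eqref{akm}, the shell $t<|k|\le2t$ contributes at most $Ct^{d/2-1}t^{d/2}$ to $\G$. So the limit exists, and $|\G(f)-\G(\Pi_{>\l}f)|\le C\l^{d-1}\le C\l$. Next, $\|\Pi_{>\l}f\|_{H^{-1}}\le C\kappa_\l$, so \eqref{fdt} applies to $\Pi_{>\l}f$ with error $C\l^2\kappa_\l^2$. Finally, $f$ is centered, so
$$|\nu_\l(\Pi_{\le\l}f)|\le\|\rho_\l-1\|\,\l^{d/2}\le C\l^2\kappa_\l .\qedhere$$
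\end{proof}

\begin{proof}[End of the proof of Theorem \ref{tB}]
A centered local function has a compactly supported covariance. Its spectral density is thus bounded by $C_r\|f\|^2$, and Lemma \ref{clt} gives \eqref{fdtloc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
The drift of $X^\l$ is $\frac12\div a+\l ae_1$, and its martingale part is $o(t)$ almost surely. By Theorem \ref{tA},
$$\ell(\l)=\E[\mathbf j_\l],\qquad\mathbf j_\l=\l\rho_\l ae_1-\tfrac12a\nabla\rho_\l .$$
Both $\mathbf j_\l$ and $a(e+\nabla\chi_e)$ are divergence free. Therefore
$$e\cdot\ell(\l)=\E[(e+\nabla\chi_e)\cdot\mathbf j_\l]=\l\,\E[\rho_\l\,e_1\cdot a(e+\nabla\chi_e)]=\l\,e\cdot\Sigma e_1+\l\,\nu_\l(e_1\cdot q_e).$$
By \eqref{akm}, Lemma \ref{clt} applies to a constant multiple of $e_1\cdot q_e$. This gives the expansion. Under the reflection $x\mapsto-x$ of the environment, $\chi^{>t}$ changes sign and $q_e$ does not. So $\ell_2=0$ when $\Q$ is invariant under this reflection.
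\end{proof}

\section{Appendix A: proof of Theorem \ref{tD}}

\subsection{Lower bounds for the steady state}

By \eqref{Rb}, it suffices to prove that $\|\RR_\l\|\ge c\l^2\kappa_\l$ for small $\l$. Put $U_\l=(\rho_\l-1)/(\l\kappa_\l)$, which is bounded in $L^2(\Omega)$. Let $\theta$ be Lipschitz and compactly supported, with $\Theta(t):=t\theta(t)\ge0$.

Test \eqref{R} with a function of $\rho_\l$ whose derivative is $\theta(U_\l)$. Test \eqref{rho} with a function of $\rho_\l$ whose derivative is $\Theta(U_\l)/\rho_\l$. The latter is bounded for small $\l$. Comparing the two identities, we get
$$\E[\theta(U_\l)\,a\RR_\l\cdot\nabla\rho_\l]=\l\kappa_\l\,\E[\Theta(U_\l)\rho_\l^{-1}\,a\nabla\rho_\l\cdot\nabla\rho_\l].$$
Since $\nabla\rho_\l/\l\to-2\nabla\chi$ in $L^2(\Omega)$, it follows that
\begin{equation}\label{low}
\|\RR_\l\|/(\l^2\kappa_\l)\ge c_\theta\,\E[\Theta(U_\l)|\nabla\chi|^2]-o(1).
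\end{equation}

Put $V_\l=U_\l+2\chi$ if $d\ge3$, and $V_\l=U_\l$ if $d=2$. In both cases $V_\l$ is bounded in $L^2(\Omega)$ and $\|\nabla V_\l\|\to0$. By ergodicity, bounded Lipschitz functions of $V_\l$ have only constant weak limit points. So every sequence $\l\to0$ has a subsequence along which $V_\l$ converges in law, jointly with $\omega$, to a variable $V$ independent of $\omega$.

Choose $\theta$ so that $\Theta>0$ on $\{0<|t|<K\}$, with $K$ large. If $d\ge3$, the expectation in \eqref{low} tends to $\E[\Theta(V-2\chi)|\nabla\chi|^2]$. This is positive, because $\nabla\chi\ne0$ and $\nabla\chi$ vanishes almost everywhere on each level set of $\chi$. If $d=2$, the limit is $\E\Theta(V)\,\E|\nabla\chi|^2$. It is positive in the following example, where we show that $U_\l$ does not tend to zero in probability along any sequence.

\subsection{A planar example}

Let $\mathcal N$ be a unit Poisson process on $\R^2$, and let
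$$a(x)=\mathsf a\Big(\sum_{x'\in\mathcal N}\eta(x-x')\Big)I .$$
Here $\eta\ge0$ is a nonzero smooth radial function supported in $B_1$, and $\mathsf a:[0,\infty)\to[1,2]$ is smooth and strictly increasing. By isotropy, $\Sigma=\bar aI$. The orthogonal projection of $Y\in L^2$ on the first Poisson chaos has kernel $k_Y(z)=\E[Y(\mathcal N+\delta_z)-Y(\mathcal N)]$, see \cite[Chapter 18]{LP}. This projection commutes with translations.

Let $f=f_0(t\,\cdot)$, where $f_0\neq0$ is a radial Schwartz function with Fourier transform supported in $\{1<|k|<2\}$. The norm $\|\nabla f\|_{L^2}$ does not depend on $t$. Put $Y=\int\nabla f\cdot\nabla\chi$. We claim that $\|k_Y\|_{L^2}\ge c$ for small $t$.

Adding a point at $z$ changes $a$ into $a^z\ge a$. It changes $\nabla\chi$ by $\nabla w_z$, where $w_z$ is the finite energy solution of
$$-\div(a^z\nabla w_z)=\div\big((a^z-a)(e_1+\nabla\chi)\big).$$
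This follows by passing to the limit in the corrector equation with a vanishing mass term. Equivalently, $-\div(a\nabla w_z)=\div g_z$, where $g_z=(a^z-a)(e_1+\nabla\chi+\nabla w_z)$ is supported in $B_1(z)$. Let $v$ be the finite energy solution of $\div(a\nabla v)=\bar a\Delta f$. Then
$$\bar a\,k_Y(z)=\E\int a\nabla v\cdot\nabla w_z=-\E\int g_z\cdot\nabla v .$$
By the classical corrector theorem \cite{JKO}, $\nabla v-\sum_i(e_i+\nabla\chi_{e_i})\partial_if\to0$ in $L^2(\Omega\times\R^2)$ as $t\to0$. Hence $\bar ak_Y+\mathbf p\cdot\nabla f\to0$ in $L^2(\R^2)$, where $\mathbf p_i=\E\int g_0\cdot(e_i+\nabla\chi_{e_i})$. Moreover
$$\mathbf p_1=\E\int(a^0-a)|e_1+\nabla\chi+\nabla w_0|^2+\E\int a|\nabla w_0|^2 .$$
This is positive, since otherwise $e_1+\nabla\chi$, whose mean is $e_1$, would vanish on a ball. The claim follows.

Now $Y$ is obtained from $\chi^{>t}-\chi^{>2t}$ by a spectral multiplier that is bounded uniformly in $t$. So each dyadic shell of small frequencies contributes at least a constant to the first chaos component of $\chi$. Let $G_\l$ be the first chaos component of $\chi^{>\sqrt\l}-\chi^{>1}$. Then $\|G_\l\|\ge c\kappa_\l$ for small $\l$.

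The normalized variable $G'_\l=G_\l/\|G_\l\|$ has a kernel $k$ with frequencies in $B_1$. Hence $\E[G_\l'^4]=3+\|k\|_{L^4}^4\le C$. By \eqref{Rb},
$$\E[U_\l G'_\l]=-2\|G_\l\|/\kappa_\l+O(\sqrt\l)\le-c .$$
Thus $U_\l$ stays away from zero in $L^{4/3}(\Omega)$. Being bounded in $L^2(\Omega)$, it cannot tend to zero in probability along any sequence.

\subsection{An environment with $\ell_2\ne0$}

Let $g$ be a smooth stationary field with finite range of dependence, bounded together with its derivatives, and such that $\partial_2g\ne0$. For small $\theta>0$, put
$$\Phi(x)=x+\theta(\partial_2g,g,0,\dots,0),\qquad a=\det(D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-T}.$$
Assumptions 1--4 hold. The field $a\nabla\Phi_1=\det(D\Phi)(D\Phi)^{-1}e_1$ is divergence free by Piola's identity, and its first component is $1+\theta\partial_2g$. Hence $\chi=e_1\cdot q_{e_1}=\theta\partial_2g$, and
$$e_1\cdot\ell_2=-2\theta^2\,\E[(\partial_2g)^2]<0 .$$
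This completes the proof of Theorem \ref{tD}.\qed

\section{Appendix B: proof of Theorem \ref{tE}}

Let $(t_i)$ be a unit Poisson process on $\R$, with i.i.d.\ marks $\xi_i$ satisfying $\Q(\xi_i>u)=u^{-3}$ for $u\ge1$. Let $H$ be a mollification of $t\mapsto\sup_i(\xi_i-|t-t_i|)_+$. Then $H\ge0$ is smooth, stationary and ergodic, with $|H'|\le1$. It vanishes with positive probability, and $\E e^{\theta H}=\infty$ for every $\theta>0$.

Let $\beta:[0,\infty)\to[1,2]$ be smooth. With $H=H(x_2)$, define
$$a_{11}=H'^2+\beta(H),\qquad a_{12}=a_{21}=H',\qquad a_{22}=1,$$
and let $a$ be the identity in the other directions. Assumptions 1--3 hold, and $\beta(H)=\det a$ is a bounded local function. Since $a\nabla(x_1-H)=\beta(H)e_1$, we have $\nabla\chi=-H'e_2$ and $\Sigma e_1=\E[\beta(H)]e_1$. Writing $X=X^\l$, we find
\begin{equation}\label{lay}
dX_2=\l H'(X_2)\,dt+dW,\qquad X_1(t)-H(X_2(t))=\l\int_0^t\beta(H(X_2))\,ds+o(t),
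\end{equation}
where $W$ is a Brownian motion and the error is a constant plus a martingale with bracket at most $2t$. The law of $X_2$ does not depend on $\beta$.

Fix $\l>0$, and let $S(x)=\int_0^xe^{-2\l H}$. This function grows linearly, and $S(X_2)$ is a martingale with bracket at most $t$. So $X_2(t)=o(t)$ and $H(X_2(t))=o(t)$ almost surely. We claim that, for every $k$,
\begin{equation}\label{esc}
\frac1t\int_0^t1_{\{H(X_2(s))\le k\}}\,ds\to0\qquad\text{almost surely.}
\end{equation}
Indeed, $X_2$ is a time change of the recurrent diffusion $\tilde X$ with generator $\frac12\partial(e^{2\l H}\partial)$. The clocks are related by $t=\int_0^\tau e^{2\l H(\tilde X)}$. The environment seen from $\tilde X$ is stationary and ergodic under $\Q$, so $t/\tau\to\infty$ by Birkhoff's theorem. The integral in \eqref{esc} is at most $e^{2\l k}\tau$, which proves the claim.

\medskip
\emph{Proof of (a).} Take $\beta<2$ on $[0,2)$ and $\beta=2$ on $[2,\infty)$. By \eqref{lay} and \eqref{esc}, $\ell(\l)=2\l e_1$, whereas $\E\beta(H)<2$.

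Let $F=H'(2-\beta(H))$, a bounded local function, and let $f=\div(Fe_2)$. The function $F$ has a bounded primitive in $x_2$. It\^o's formula for this primitive gives
$$A^\l_f(t)=-2\l\int_0^t(H'F)(X_2)\,ds+o(t).$$
So $\nu_\l(f)=0$ by \eqref{esc}. On the other hand, $\G(f)=-2\E[H'^2(2-\beta(H))]<0$.

\medskip
\emph{Proof of (b).} We choose levels $k_1=1<k_2<\cdots$ inductively. Given $k_n$ and $\l\in[1/n,n]$, by \eqref{esc} there is a time $t\ge n$ such that, with annealed probability greater than $1-2^{-n}$, the process $H(X_2)$ spends less than a fraction $1/n$ of $[0,t]$ below $k_n+1$. For fixed $t$, this probability is continuous in $\l$ by Girsanov's formula. So finitely many times $t$ suffice for all $\l\in[1/n,n]$. Choose $k_{n+1}>k_n+1$ such that, for all $\l\le n$, the process $H(X_2)$ stays below $k_{n+1}$ up to the largest of these times with probability at least $1-2^{-n}$.

Let $\beta=1$ on $[k_n+1,k_{n+1}]$ for odd $n$, and $\beta=2$ on this interval for even $n$. Fix $\l>0$. By the Borel--Cantelli lemma, the time averages of $\beta(H(X_2))$ almost surely have lower limit $1$ and upper limit $2$. Hence there is no steady state. By \eqref{lay}, $X_1(t)/t$ has lower limit $\l$ and upper limit $2\l$.\qed

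\end{document}
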